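# A Short Proof of the Finite-SNR Diversity-Multiplexing Tradeoff of Large MIMO Systems

Claude

*Autonomous unpublished manuscript*

*Abstract*—Loyka and Levin obtained the finite-SNR diversity-multiplexing tradeoff (DMT) and the SNR offset of large square MIMO channels with i.i.d. fading. Their derivation rests on a cited central limit theorem for the capacity, which carries most of the difficulty. This paper gives a short proof of the whole result, including that limit theorem, with no moment assumption beyond the fourth. The transmit antennas are added one at a time while the noise level is lowered linearly. Along this path the log-determinant is a linear function plus a martingale, up to a vanishing error, and its mean, variance and Gaussian limit come from one telescoping sum. The diversity gain and the offset are then computed exactly, and the approximations of Loyka and Levin follow with error bounds. An omitted hypothesis is identified, and the constant in their high-SNR offset is corrected.

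## I. Introduction

Multi-antenna (MIMO) channels allow rate to be traded for reliability. Zheng and Tse [1] determined this tradeoff for i.i.d. Rayleigh fading as the SNR $\gamma$ tends to infinity. At finite SNR, the outage probability $P_{out}$ is described by the differential diversity gain of Narasimhan [2] and the SNR offset of Loyka and Levin [3],

$$d'_\gamma=-\frac{\partial\ln P_{out}}{\partial\ln\gamma},\qquad c_\gamma=P_{out}\,\gamma^{d'_\gamma}. \tag{1}$$

The derivative is taken at a fixed multiplexing gain $r=nR/\overline C$, where $R$ is the rate and $\overline C$ is the mean capacity of the $n\times n$ channel.

The size-asymptotic DMT of [3] is obtained by evaluating (1) on the large-system distribution of the capacity. With $d=(n-r)^2$, the main result of that paper [3, Theorem 4] is

$$d'_\gamma\approx\hat d_\gamma:=d\left(1-\frac1{2\sqrt\gamma}\right),\qquad \gamma\ge1, \tag{2}$$

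$$c_\gamma\approx\hat c_\gamma:=\frac{e^{d_\gamma}}{\sqrt{4\pi d_\gamma\ln(\gamma/e)}},\qquad d_\gamma:=d\left(1+\frac{2}{\sqrt\gamma\,\ln(\gamma/e)}\right). \tag{3}$$

Here (3) is asserted for $0<r<n$ and $d_\gamma\ln(\gamma/e)>1$, and its high-SNR form has $d$ in place of $d_\gamma$. The theorem also gives the offset at the endpoints $r\to0$ and $r=n$.

The proof in [3] expands the mean and variance in a central limit theorem (CLT) quoted from [4, Theorem 2.76]. That CLT comes from the work of Bai and Silverstein [5], which uses truncation, control of the extreme eigenvalues, convergence of a resolvent process and contour integration. Hachem *et al.* [6], [7] treat the log-determinant directly. They assume eight or sixteen moments and analyze the fluctuations and the bias separately. Lytova and Pastur [8], and recently Li, Liu and Pan [10], compare with the Gaussian case. Shcherbina [9] gives a shorter argument based on resolvents and martingale variance bounds. All these works cover more general statistics or channels than are needed for (2) and (3).

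In the present paper we prove the result directly, without using any theorem of random matrix theory. The only outside probabilistic tools are the martingale CLT and Burkholder's inequality. The main results are as follows:

- The capacity is shown to be asymptotically Gaussian by one determinant identity and one scalar recursion (Theorem 1).
- Exact expressions for $d'_\gamma$ and $c_\gamma$ are derived, and (2), (3) follow with error bounds (Theorem 2).
- The statement in [3] is shown to need three qualifications (Section III-A). In particular, (3) is correct up to a factor bounded in the SNR, but that factor does not in general tend to one.

The method combines known ideas. Adding rank-one terms successively and following the characteristics of the resulting equation goes back to Marchenko and Pastur [11]. Continuous characteristic flows are used in [12]–[14]. Shifting a matrix after each rank-one update to control the trace of its inverse is the barrier method of Batson, Spielman and Srivastava [15], applied to random vectors in [16]. Martingales built from successive rows or columns appear in [17] for the unregularized determinant and in [18] for spectral statistics. We are not aware of an earlier proof of the capacity CLT that uses a deterministic shift in the way done here.

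Section II gives the model and the capacity distribution. Section III derives the DMT and the offset, and Section IV concludes. The proofs are in the Appendix.

## II. System Model and Capacity Distribution

The channel matrix $\mathbf H$ is $n\times n$. Its entries are independent copies of a complex random variable $h$, whose law does not depend on $n$ and satisfies

$$Eh=0,\qquad Eh^2=0,\qquad E|h|^2=1,\qquad E|h|^4=2. \tag{4}$$

With the channel known at the receiver only, the instantaneous capacity in nats is

$$C=\ln\det\left(\mathbf I+\frac\gamma n\mathbf H\mathbf H^+\right),$$

where $^+$ denotes conjugate transpose. Define $g>0$ and $w\in(0,1)$ by

$$\gamma=g(1+g),\qquad w=\frac g{1+g},\qquad\text{so that}\quad \gamma=\frac{w}{(1-w)^2},$$

and put

$$\mu=-2\ln(1-w)-w,\qquad \sigma^2=-\ln(1-w^2). \tag{5}$$

These are the mean per antenna and the variance in [3, eq. (48)], where $F(\gamma,1)=4g^2$.

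*Theorem 1:* Assume (4) and fix $\gamma>0$. As $n\to\infty$, $C-n\mu$ converges in distribution to $\mathcal N(0,\sigma^2)$, and $EC-n\mu\to0$.

*Proof:* see Appendix. ∎

Let $Q$ be the standard Gaussian tail function. The limit law is continuous, so the distribution functions converge uniformly. With $\overline C=n\mu$, the rate is $R=r\mu$, and

$$\sup_{0\le r\le n}\big|\Pr[C<r\mu]-P_{out}\big|\to0,\qquad P_{out}:=Q(z),\quad z=\frac{(n-r)\mu}{\sigma}. \tag{6}$$

Taking $\overline C=EC$ instead changes $R$ by $o(1)$ and leaves (6) valid.

As in [3], the size-asymptotic gain and offset are defined by (1) with this $P_{out}$. For fixed $n-r$, (6) shows that the actual outage probability converges to $P_{out}$ at each SNR. Hence its log-log slope between any two SNR values converges as well. No claim is made about relative accuracy as $z\to\infty$.

## III. Finite-SNR DMT via the Limiting Distribution

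### A. Limitations of the original statement

No error terms are attached to (2) and (3) in [3]. Three qualifications are needed to make them precise.

*Hypothesis on the fading:* The condition $Eh^2=0$ is part of the complex case of [5] but is not written in [3]. It holds for all circularly symmetric fading, and it cannot be dropped. For bounded real entries with $Eh^4=2$, the CLT of [7] gives the variance $2\sigma^2-w^2$, which halves the high-SNR diversity gain. This fact is not used in our proofs.

*High-SNR constant:* In [3, eq. (51)], the ratio $\ln^2(\gamma/e)/\ln(\gamma/4)$ is replaced by $\ln(\gamma/e)$. Their difference tends to $\ln(4/e)$ rather than zero, which changes the offset by the factor $(e/4)^d$. Moreover, [3] computes the gain from the bound $Q(z)\le\frac12e^{-z^2/2}$. Using $Q$ itself in (1) contributes a further factor $\sqrt e$. Thus (3) is false if read as an asymptotic equivalence, except for one value of $d$. The correct equivalence is (12) below.

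*Range of the SNR:* The expression $\hat c_\gamma$ diverges as $\gamma\downarrow e$, while $c_\gamma$ stays finite. A neighborhood of $\gamma=e$ must therefore be excluded from (3).

### B. Size-asymptotic diversity gain and SNR offset

Define two functions of the SNR alone,

$$\phi=\frac{\mu^2}{2\sigma^2},\qquad \eta=\frac{w\mu}{(1+w)\sigma^2}-1,$$

so that $z^2=2d\phi$. For $z>0$, define $\theta$ by

$$Q(z)=\frac{e^{-z^2/2}}{\sqrt{2\pi}\,(z+\theta/z)}. \tag{7}$$

The classical bounds on Mills' ratio [21] state that $0<\theta<1$. The expansion $\sqrt{2\pi}\,e^{z^2/2}Q(z)=z^{-1}-z^{-3}+O(z^{-5})$ gives $\theta\to1$ as $z\to\infty$.

*Theorem 2:* Consider the channel (4), with outage probability as in (6). In (a)–(c), let $0\le r<n$.

(a) For every $\gamma>0$, $P_{out}=c_\gamma\gamma^{-d'_\gamma}$ with

$$d'_\gamma=\left(d+\frac{\theta}{2\phi}\right)(1+\eta)(w-\eta),\qquad c_\gamma=\frac{\exp(d'_\gamma\ln\gamma-d\phi)}{(1+\theta/z^2)\sqrt{4\pi d\phi}}. \tag{8}$$

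(b) For every $\gamma\ge1$, approximation (2) holds with

$$-\frac d5\le d'_\gamma-\hat d_\gamma\le\frac14,\qquad |d'_\gamma-\hat d_\gamma|\ln\gamma\le K(1+d), \tag{9}$$

where $K$ is an absolute constant. For every $\gamma>0$,

$$-\frac d{44}\le d'_\gamma-dw\le\frac14. \tag{10}$$

(c) For each $\tau>0$ there is a constant $K_\tau$, depending only on $\tau$, such that

$$\left|\ln\frac{c_\gamma}{\hat c_\gamma}\right|\le K_\tau(1+d),\qquad \left|\ln\frac{P_{out}}{\hat c_\gamma\gamma^{-\hat d_\gamma}}\right|\le K_\tau(1+d) \tag{11}$$

whenever $\gamma\ge1$, $|\gamma-e|\ge\tau$ and $d_\gamma\ln(\gamma/e)>1$. For fixed $d$, as $\gamma\to\infty$, we have $d'_\gamma\to d$ and

$$c_\gamma\sim\sqrt e\left(\frac e4\right)^{d}\frac{e^{d}}{\sqrt{4\pi d\ln(\gamma/e)}}. \tag{12}$$

(d) If $r=n$, then $d'_\gamma=d_\gamma=0$ and $c_\gamma=1/2$. If $\mathbf H\ne\mathbf 0$ almost surely, as for a full-rank channel, then the offset of the actual outage probability vanishes at small $r$: for fixed $n$ and $\gamma$, $\Pr[C<r\mu]\,\gamma^{d'_\gamma}\to0$ as $r\to0$.

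*Proof:* see Appendix. ∎

The correction factor $\sqrt e\,(e/4)^d$ in (12) is about $1.12$ at $d=1$, the case plotted in [3, Fig. 6], and about $0.35$ at $d=4$. The terms $1/4$ in (9) and (10) come from the prefactor of $Q$. If the gain is computed from $\frac12e^{-z^2/2}$, as in [3], it equals $d(1+\eta)(w-\eta)$ and these terms can be replaced by zero. The limit $r\to0$ in (d) concerns the actual outage probability, as it does in [3, Proposition 1].

## IV. Conclusion

The size-asymptotic DMT of the square i.i.d. channel has been derived directly from the moment conditions (4). Lowering the noise level as antennas are added cancels the random drift of the log-determinant, so the capacity CLT reduces to the martingale CLT. Differentiation then gives the diversity gain and the SNR offset exactly. The approximations of Loyka and Levin follow with error bounds and a corrected high-SNR constant.

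## Appendix

*Proof of Theorem 1:* Let $\mathbf x_1,\dots,\mathbf x_n$ be the columns of $\mathbf H/\sqrt n$, and let $E_k$ denote expectation conditional on the first $k$ of them. Put

$$\delta=\frac1{n(1+g)},\qquad s_k=\frac1g-k\delta,\qquad \mathbf A_k=s_k\mathbf I+\sum_{j\le k}\mathbf x_j\mathbf x_j^+,\qquad \mathbf B_k=(\mathbf A_{k-1}-\delta\mathbf I)^{-1}.$$

The noise level $s_k$ decreases from $1/g$ to $s_n=1/\gamma$. Hence $C=\ln\det(\gamma\mathbf A_n)$, and $\mathbf B_k$ and $\mathbf A_k^{-1}$ are positive definite with spectral norm at most $\gamma$. The matrix $\mathbf B_k$ depends only on the first $k-1$ columns. Since $\mathbf A_k=\mathbf B_k^{-1}+\mathbf x_k\mathbf x_k^+$ and $\mathbf A_{k-1}=\mathbf B_k^{-1}+\delta\mathbf I$,

$$\frac{\det\mathbf A_k}{\det\mathbf A_{k-1}}=\frac{1+b_k}{\det(\mathbf I+\delta\mathbf B_k)},\qquad b_k=\mathbf x_k^+\mathbf B_k\mathbf x_k. \tag{13}$$

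The step $\delta$ is chosen so that the first-order fluctuation of $\operatorname{tr}\mathbf B_k$ cancels between the numerator and the denominator.

In this proof, $K$ and the constants in $O(\cdot)$ do not depend on $n$ or $k$, and are uniform for $g$ in compact subsets of $(0,\infty)$. We write $\psi(t)=\min(t^2,|t|^3)$, and note that $\psi(t+t')\le8\psi(t)+8\psi(t')$. Two standard results are used.

- *Burkholder's inequality* [20], combined with Minkowski's: martingale differences $D_j$ satisfy $\|\sum_jD_j\|_{L^4}^2\le K\sum_j\|D_j\|_{L^4}^2$.
- *The martingale CLT* [19, Theorem 35.12]: let $\xi_k$ form an array of real square-integrable martingale differences. If $\sum_kE_{k-1}\xi_k^2\to\sigma^2$ in probability, and $\sum_kE[\xi_k^2;\,|\xi_k|\ge\tau]\to0$ for each $\tau>0$, then $\sum_k\xi_k$ converges in distribution to $\mathcal N(0,\sigma^2)$.

*Lemma 1:* Let $\mathbf B$ be deterministic and Hermitian, with spectral norm at most $M$. Then $T=\mathbf x_1^+\mathbf B\mathbf x_1-n^{-1}\operatorname{tr}\mathbf B$ satisfies

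$$ET=0,\qquad ET^2=n^{-2}\operatorname{tr}\mathbf B^2,\qquad E\psi(T)=o(1/n),$$

the last uniformly in $\mathbf B$ for fixed $M$.

*Proof:* With $h_i$ the entries of $\sqrt n\,\mathbf x_1$,

$$nT=\sum_iB_{ii}(|h_i|^2-1)+\sum_{i\ne j}B_{ij}\bar h_ih_j.$$

By (4), the variables $|h_i|^2-1$ and $\bar h_ih_j$ ($i\neq j$) are centered and orthonormal. This proves the first two claims.

The second sum equals $2\operatorname{Re}\sum_jh_j\sum_{i<j}B_{ij}\bar h_i$. Burkholder's inequality, applied to the outer and then the inner sum, bounds its $L^4$ norm by $KM\sqrt n$.

For the first sum, fix $\tau>0$. By truncating and recentering, write $|h|^2-1=U+V$ with $U,V$ centered, $U$ bounded and $EV^2\le\tau$. The $U$ part has $L^4$ norm at most $K_\tau M\sqrt n$, and the $V$ part has second moment at most $\tau M^2n$. Therefore

$$E\psi(T)\le K'_\tau M^3n^{-3/2}+8\tau M^2/n.$$

Since $\tau$ is arbitrary, the third claim follows. ∎

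*Lemma 2:* $E(\operatorname{tr}\mathbf B_k-ng)^2=O(1)$.

*Proof:* Let $u_k=\operatorname{tr}\mathbf A_k^{-1}-ng$, so that $u_0=0$. Put $f(a,b)=a/(1+b)$ and $a_k=\mathbf x_k^+\mathbf B_k^2\mathbf x_k$. The conditional means of $a_k$ and $b_k$ are $\bar a_k=n^{-1}\operatorname{tr}\mathbf B_k^2$ and $\bar b_k=n^{-1}\operatorname{tr}\mathbf B_k$. The identity $\mathbf B_k-\mathbf A_{k-1}^{-1}=\delta\mathbf B_k\mathbf A_{k-1}^{-1}$ and the Sherman–Morrison formula give

$$\operatorname{tr}\mathbf B_k-\operatorname{tr}\mathbf A_{k-1}^{-1}=f(\bar a_k,g)+O(1/n),\qquad \operatorname{tr}\mathbf A_k^{-1}-\operatorname{tr}\mathbf B_k=-f(a_k,b_k).$$

In particular, $\operatorname{tr}\mathbf B_k-ng=u_{k-1}+O(1)$. Adding the two equations,

$$u_k-u_{k-1}=\big[f(\bar a_k,g)-f(\bar a_k,\bar b_k)\big]+\big[f(\bar a_k,\bar b_k)-f(a_k,b_k)\big]+O(1/n).$$

The first bracket has modulus at most $\gamma^2|\bar b_k-g|=O((1+|u_{k-1}|)/n)$.

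Both points in the second bracket lie in the convex cone $0\le a\le\gamma b$, on which the first and second derivatives of $f$ are bounded. By Lemma 1, $a_k$ and $b_k$ have conditional variances $O(1/n)$. Taylor's formula then shows that the conditional mean and the conditional second moment of this bracket are both $O(1/n)$.

Squaring and taking expectations yields

$$1+Eu_k^2\le(1+K/n)(1+Eu_{k-1}^2).$$

Hence $1+Eu_k^2\le e^K$ for all $k\le n$. ∎

*Lemma 3:* Let $v_k=\delta^2\operatorname{tr}\mathbf B_k^2$. Then $\sum_{k=1}^nv_k\to\sigma^2$ in $L^2$.

*Proof:* Form $s'_k$ and $\mathbf B'_k$ from the same columns, with $g'=g+n^{-1/2}$ in place of $g$. Then

$$s_k-s'_k=\frac{p_k}{\sqrt n}+O(1/n),\qquad p_k=\frac1{g^2}-\frac{k/n}{(1+g)^2}=\frac{1-w^2k/n}{g^2}.$$

The identity $\mathbf B'_k-\mathbf B_k=(s_k-s'_k)\mathbf B'_k\mathbf B_k$ gives

$$\operatorname{tr}\mathbf B'_k-\operatorname{tr}\mathbf B_k=\frac{p_k}{\sqrt n}\operatorname{tr}\mathbf B_k^2+O(1).$$

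By Lemma 2 at $g$ and at $g'$, the left side is $\sqrt n+O(1)$ in $L^2$. Since $p_k\ge(1-w^2)/g^2>0$, it follows that

$$nv_k=\frac{w^2}{1-w^2k/n}+O(n^{-1/2})\quad\text{in }L^2.$$

Thus $\sum_kv_k\to\int_0^1w^2(1-w^2t)^{-1}dt=\sigma^2$. ∎

We now sum the logarithm of (13). Put

$$\xi_k=\frac{b_k-\bar b_k}{1+g},\qquad \epsilon_k=\frac{\bar b_k-g}{1+g},\qquad \zeta_k=\xi_k+\epsilon_k,\qquad Y_k=\ln(1+\zeta_k)-\zeta_k.$$

By Lemma 1, the $\xi_k$ are martingale differences with $E_{k-1}\xi_k^2=v_k$ and $\sum_kE\psi(\xi_k)\to0$. By Lemma 2, $\sum_kE\epsilon_k^2=O(1/n)$. Hence $\Lambda:=\sum_kE\psi(\zeta_k)\to0$.

The numerator and denominator in (13) satisfy

$$\ln(1+b_k)=\ln(1+g)+\xi_k+\epsilon_k+Y_k,$$

$$\ln\det(\mathbf I+\delta\mathbf B_k)=w+\epsilon_k-\tfrac12v_k+O(n^{-2}).$$

The terms $\epsilon_k$ cancel. Since $\ln\det(\gamma\mathbf A_0)=n\ln(1+g)$ and $\mu=2\ln(1+g)-w$, summation gives

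$$C-n\mu=\sum_k\xi_k+\sum_k\left(Y_k+\tfrac12v_k\right)+O(1/n). \tag{14}$$

Because $\zeta_k\ge-w>-1$, both $Y_k^2$ and $|Y_k+\frac12\zeta_k^2|$ are at most $K\psi(\zeta_k)$. Also $E_{k-1}\zeta_k^2=v_k+\epsilon_k^2$, so

$$Y_k+\tfrac12v_k=(Y_k-E_{k-1}Y_k)+E_{k-1}\left(Y_k+\tfrac12\zeta_k^2\right)-\tfrac12\epsilon_k^2.$$

The first terms on the right are orthogonal for different $k$. The second sum in (14) therefore has $L^1$ norm at most $K(\sqrt\Lambda+\Lambda+1/n)$, which tends to zero. Taking expectations in (14) gives $EC-n\mu\to0$.

Finally, $t^2\le\psi(t)/\tau$ whenever $|t|\ge\tau$ and $0<\tau\le1$, so the $\xi_k$ satisfy the Lindeberg condition. Lemma 3 and the martingale CLT complete the proof. ∎

*Proof of Theorem 2:* Let $L=\ln\gamma$, and let a dot denote $d/dL$.

(a) From $\gamma=w/(1-w)^2$ and (5),

$$\dot w=\frac{w(1-w)}{1+w},\qquad \dot\mu=w,\qquad \frac{d\sigma^2}{dL}=\frac{2w^2}{(1+w)^2}.$$

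Hence

$$\dot\phi=(1+w)(1+\eta)-(1+\eta)^2=(1+\eta)(w-\eta).$$

By (7) and $z^2=2d\phi$,

$$d'_\gamma=\left(z+\frac\theta z\right)\dot z=d\dot\phi+\theta\frac{\dot\phi}{2\phi}. \tag{15}$$

This is the first formula in (8). The second follows from (1) and (7).

(b) By (5),

$$(1+w)\sigma^2\eta=(1+w)\ln(1+w)+(1-w)\ln(1-w)-w^2=\sum_{k\ge2}\frac{w^{2k}}{k(2k-1)}. \tag{16}$$

Since $k(2k-1)\ge6(k-1)$ for $k\ge2$, this series is at most $w^2\sigma^2/6$. Therefore $0<\eta\le w^2/(6(1+w))\le w/12$. Using also $\mu\ge w+w^2$, we get

$$0\le w-\dot\phi=\eta(1-w+\eta)\le\frac w{12}\left(1-\frac{11w}{12}\right)\le\frac1{44},$$

$$0<\frac{\dot\phi}{2\phi}=\frac{w(w-\eta)}{(1+w)\mu}\le\frac{w}{(1+w)^2}\le\frac14.$$

With (15), these prove (10). If $\gamma\ge1$, then $t=\sqrt w\in(3/5,1)$ and

$$1-\frac1{2\sqrt\gamma}-w=(1-t)(2t-1)\,\frac{1+t}{2t}\in\left[0,\ \frac18\cdot\frac43\right].$$

As $1/6+1/44<1/5$, the first bound in (9) follows.

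As $\gamma\to\infty$, we have $1-w=O(\gamma^{-1/2})$, so

$$\mu=L-1+O(\gamma^{-1/2}),\qquad 2\sigma^2=L-\ln4+O(\gamma^{-1/2}).$$

The series in (16) is bounded, so $\eta=O(1/L)$. Consequently,

$$\phi=L-2+\ln4+O(1/L),\qquad \dot\phi=1+O(1/L^2). \tag{17}$$

The functions $L\,(\dot\phi-1+1/(2\sqrt\gamma))$ and $L\dot\phi/\phi$ are continuous on $\gamma\ge1$ and have finite limits at infinity, so they are bounded. With (15), this proves the second bound in (9).

(c) Let $\tilde\mu=L-1+2/\sqrt\gamma$. Then $\tilde\mu\ge1$ for $\gamma\ge1$, and $d_\gamma\ln(\gamma/e)=d\tilde\mu$. By (3), (8) and (15),

$$\ln\frac{c_\gamma}{\hat c_\gamma}=d\left(L\dot\phi-\phi-\frac{\tilde\mu}{L-1}\right)+\theta\,\frac{L\dot\phi}{2\phi}+\frac12\ln\frac{\tilde\mu}{\phi}-\ln\left(1+\frac\theta{z^2}\right). \tag{18}$$

The coefficients of $d$ and $\theta$, and the third term, depend on $\gamma$ only. They are continuous on $\{\gamma\ge1,\ |\gamma-e|\ge\tau\}$. By (17) they tend to $1-\ln4$, $1/2$ and $0$ at infinity, so they are bounded on this set. The condition $d\tilde\mu>1$ gives $z^2>2\phi/\tilde\mu$, which bounds the last term.

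This proves the first bound in (11), and the second follows from it and (9). For fixed $d>0$ and $\gamma\to\infty$, we have $z\to\infty$ and $\theta\to1$. Hence (18) tends to $d(1-\ln4)+1/2$, which gives (12) because $d_\gamma\to d$. The limit $d'_\gamma\to d$ follows from (9).

(d) For $r=n$, $P_{out}=Q(0)=1/2$ at every SNR, which gives the stated values. If $\mathbf H\ne\mathbf 0$ almost surely, then $C>0$ almost surely, so $\Pr[C<r\mu]\to0$ as $r\to0$. The exponent stays bounded, since $0<d'_\gamma\le n^2+1/4$ by (15) and (10). ∎
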